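# A short proof of the asymptotics of the finite-size magnetization in the mean-field Blume–Capel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis, Machta and Otto compared the finite-size and thermodynamic magnetizations of the mean-field Blume–Capel model along parameter sequences that approach criticality at a speed measured by an exponent $\alpha$. The two quantities are asymptotic when $\alpha$ lies below a threshold $\alpha_0$, while above the threshold the finite-size magnetization is much the larger. We give a short, self-contained proof of their theorems for $\alpha<\alpha_0$, $\alpha>\alpha_0$ and $\alpha=\alpha_0$, under fewer hypotheses. The third derivative of the free-energy functional changes sign at most once on the positive half-line. Consequently all the necessary tail estimates follow from inequalities at a single point, and no moderate deviation principle or weak-convergence argument is required.

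## 1. Introduction

The mean-field Blume–Capel (B–C) model [1, 2] describes $n$ spins with values in $\{-1,0,1\}$ at inverse temperature $\beta$ and interaction strength $K$. Its *finite-size magnetization* is the expectation of $|S_n/n|$, where $S_n$ is the total spin. Its *thermodynamic magnetization* $m(\beta,K)$ is the positive global minimum point of a free-energy functional $G_{\beta,K}$.

Ellis, Machta and Otto [7] asked whether the second quantity approximates the first when the parameters $(\beta_n,K_n)$ tend to a second-order point or to the tricritical point as the system grows. Their answer involves an exponent $\alpha$, which measures the speed of approach, and two constants $\alpha_0$ and $\theta$, which depend on the path. Write $E_n$ for expectation in the $n$-spin system with parameters $(\beta_n,K_n)$. Under suitable hypotheses there are explicit positive constants $\bar x,\bar y,\bar z$ for which the following hold.

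1. For every $\alpha>0$, $m(\beta_n,K_n)\sim\bar x/n^{\theta\alpha}$. This was proved in [6].
2. For $0<\alpha<\alpha_0$, $E_n\{|S_n/n|\}\sim\bar x/n^{\theta\alpha}$, so the approximation is valid.
3. For $\alpha>\alpha_0$, $E_n\{|S_n/n|\}\sim\bar y/n^{\theta\alpha_0}$, so the approximation fails.
4. For $\alpha=\alpha_0$, $E_n\{|S_n/n|\}\sim\bar z/n^{\theta\alpha_0}$, so the approximation has the right order.

In [7], item 2 is obtained from a moderate deviation principle, whose full proof is referred to [3], followed by a weak limit and a uniform integrability lemma. Item 3 is obtained from a second weak limit, tail estimates from [3], and a variant of uniform integrability that is checked on three separate regions. Both arguments assume a polynomial lower bound on the scaled free-energy functional, which must then be verified for each sequence.

Ellis and Li [5] later recovered item 2, for a class of sequences, from a sharper fluctuation estimate. Their proof uses the moderate deviation principle together with a conditional limit theorem. Eichelsbacher and Martschink [4] used Stein's method to reprove the scaling limits of [3], with rates, along specific sequences. Those two papers contain finer information that we do not seek here.

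We derive all four items from one calculus lemma, Lemma 5.1. Suppose that a rescaling $h_n$ of $G_{\beta_n,K_n}$ converges pointwise to a polynomial of degree at least 4 with positive leading coefficient. Taylor's formula forces the derivatives to converge too. Hence $h_n(x)-x$ and its first three derivatives are eventually positive at some fixed point $M$. In this model the third derivative, once positive, stays positive, and so

$$
h_n(x)\ge x\qquad\text{for all }x\ge M. \tag{1.1}
$$

This one bound confines the minimum points and controls every integral that occurs. It also makes the lower-bound hypothesis of [6, 7] unnecessary.

The other ingredients are known, and we prove each where it is used.

- The sign pattern of the third derivative is due to Ellis, Otto and Touchette [10, Theorem 3.5], who used it to determine the phase diagram. It is related to work on the GHS inequality [8].
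- Taylor expansion of $G_{\beta_n,K_n}$ is a basic tool of [3, 6], and passage to the limit in its scaled minimum points is the method of [6].
- The Hubbard–Stratonovich transformation, followed by dominated convergence or Laplace's method, is the approach of Ellis and Newman [9]. Its use for first absolute moments appears in [7, Section 8].

What we add is Lemma 5.1 and the observation that it permits a direct computation of the expectation in all three ranges of $\alpha$.

Section 2 defines the model. Sections 3 and 4 state the results on the thermodynamic and finite-size magnetizations, and Sections 5–7 prove them.

## 2. The mean-field B–C model and its phase transitions

For $\omega\in\{-1,0,1\}^n$ put $S_n=\sum_{j=1}^n\omega_j$. Given $\beta,K>0$, the model is the probability measure

$$
P_{n,\beta,K}(\omega)\ \propto\ \exp\Bigl[-\beta\sum_{j=1}^n\omega_j^2+\frac{\beta K}{n}S_n^2\Bigr].
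$$

Its free-energy functional is

$$
G_{\beta,K}(x)=\beta Kx^2-\log\frac{1+2e^{-\beta}\cosh(2\beta Kx)}{1+2e^{-\beta}},\qquad x\in\mathbb R. \tag{2.1}
$$

This function is smooth in $(\beta,K,x)$, is even in $x$, vanishes at $x=0$, and tends to $\infty$ with $|x|$.

The *phase-coexistence region* is the set of $(\beta,K)$ for which $G_{\beta,K}$ has more than one global minimum point. There, $m(\beta,K)$ denotes the positive global minimum point. It is unique by [10, Theorems 3.6 and 3.8], although our proofs would apply to any choice of one. With $K(\beta)=(e^\beta+2)/(4\beta)$, the points $(\beta,K(\beta))$ are the *second-order points* for $0<\beta<\log4$ and the *tricritical point* for $\beta=\log 4$. We need nothing further about the phase diagram.

Set $a=e^\beta/2$ and $t=2\beta Kx$. The second derivative of $\log(a+\cosh t)$ in $t$ is $(1+a\cosh t)/(a+\cosh t)^2$. Differentiating once more gives

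$$
G_{\beta,K}'''(x)=(2\beta K)^3\,\frac{\sinh t}{(a+\cosh t)^3}\,\bigl(a\cosh t+2-a^2\bigr).
$$

For $x>0$ the last factor is increasing and the others are positive. Therefore, for every $M>0$,

$$
G_{\beta,K}'''(M)>0\quad\Longrightarrow\quad G_{\beta,K}'''(x)>0\ \text{ for all }x\ge M. \tag{2.2}
$$

## 3. Asymptotic behavior of the thermodynamic magnetization

For the rest of the paper we fix positive numbers $\alpha,\alpha_0,\theta$ and a positive sequence $(\beta_n,K_n)$ converging to a point of $(0,\infty)^2$. We write $G_n=G_{\beta_n,K_n}$. The notation $a_n\sim b_n$ means $a_n/b_n\to1$, and $a_n\gg b_n$ means $a_n/b_n\to\infty$.

The first theorem is the formula of [6, Theorem 3.2], under fewer hypotheses. The comparison of the two magnetizations depends on it, so we prove it in Section 5.

**Theorem 3.1.** *Assume the following.*

**(H1)** *For all large $n$, $(\beta_n,K_n)$ belongs to the phase-coexistence region.*

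**(H2)** *There is an even polynomial $g$ of degree 4 or 6 with positive leading coefficient, the Ginzburg–Landau polynomial, such that*
$$
\lim_{n\to\infty}n^{\alpha/\alpha_0}G_n(x/n^{\theta\alpha})=g(x)\qquad\text{for each }x\in\mathbb R.
$$

**(H3)** *For some $\bar x>0$, the set of global minimum points of $g$ is $\{\pm\bar x\}$ or $\{0,\pm\bar x\}$.*

*Then $m(\beta_n,K_n)\sim\bar x/n^{\theta\alpha}$.*

## 4. Main results on the finite-size magnetization

The next three theorems are numbered as in [7].

**Theorem 4.1** ($0<\alpha<\alpha_0$). *Let $\alpha<\alpha_0$. Assume (H1), (H2) and*

**(H3′)** *For some $\bar x>0$, the set of global minimum points of $g$ is $\{\pm\bar x\}$.*

*Then:*

(a) $E_n\{|S_n/n|\}\sim\bar x/n^{\theta\alpha}$.

(b) $E_n\{|S_n/n|\}\sim m(\beta_n,K_n)$.

**Theorem 4.2** ($\alpha>\alpha_0$). *Let $\alpha>\alpha_0$. Assume (H1)–(H3) and*

**(H4)** *There is an even polynomial $\tilde g$ of degree 4 or 6 with positive leading coefficient such that $nG_n(x/n^{\theta\alpha_0})\to\tilde g(x)$ for each $x\in\mathbb R$.*

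*Put $\bar y=\int_{\mathbb R}|x|e^{-\tilde g(x)}dx\big/\int_{\mathbb R}e^{-\tilde g(x)}dx$. Then:*

(a) $E_n\{|S_n/n|\}\sim\bar y/n^{\theta\alpha_0}$.

(b) $E_n\{|S_n/n|\}\gg m(\beta_n,K_n)$.

**Theorem 4.3** ($\alpha=\alpha_0$). *Let $\alpha=\alpha_0$ and assume (H1)–(H3). Put $\bar z=\int_{\mathbb R}|x|e^{-g(x)}dx\big/\int_{\mathbb R}e^{-g(x)}dx$. Then:*

(a) $E_n\{|S_n/n|\}\sim\bar z/n^{\theta\alpha_0}$.

(b) $E_n\{|S_n/n|\}\sim(\bar z/\bar x)\,m(\beta_n,K_n)$.

In each theorem, part (b) results from dividing part (a) by the formula in Theorem 3.1. In Theorem 4.2 the quotient is asymptotic to $(\bar y/\bar x)n^{\theta(\alpha-\alpha_0)}$, which tends to $\infty$.

These statements, applied to each $\alpha$ separately, contain those of [7]. Hypotheses (H1), (H3), (H3′) and (H4) are hypotheses (i), (iii)(b), (iii′)(b) and (v) of that paper. Hypothesis (H2) is its hypothesis (iii)(a), with pointwise convergence in place of uniform convergence on compact sets.

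Three assumptions of [7] have been dropped: hypothesis (ii) on the parametrization, the lower bound in hypothesis (iv), and the inequality $\theta\alpha_0<1/2$. In particular, the applications to the six sequences in [7, Section 5] carry over unchanged.

## 5. Proof of Theorem 3.1

We begin with the lemma on which all four theorems rest.

**Lemma 5.1.** *Let $r,\gamma>0$. Suppose that $h_n(x)=n^rG_n(x/n^\gamma)$ converges pointwise to a polynomial $h$ of degree at least 4 with positive leading coefficient. Then:*

(a) *We have $\gamma\le r/4$, and $h_n^{(j)}\to h^{(j)}$ uniformly on compact sets for $j=0,1,2,3$.*

(b) *There is $M>0$ such that, for all large $n$, $h_n(x)\ge x$ on $[M,\infty)$.*

*Proof.* (a) Let $d$ be the least integer greater than $r/\gamma$. Since (2.1) is smooth and $(\beta_n,K_n)$ converges, $G_n^{(d)}$ is bounded on compact sets uniformly in $n$. Hence

$$
h_n^{(d)}(x)=n^{r-d\gamma}G_n^{(d)}(x/n^\gamma)\to0
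$$

uniformly on compact sets. Let $p_n$ be the Taylor polynomial of $h_n$ at 0 of order $d-1$. Repeated integration from 0 shows that $(h_n-p_n)^{(j)}\to0$ uniformly on compact sets for $0\le j\le d$. In particular, $p_n\to h$ pointwise.

The coefficients of a polynomial of degree less than $d$ are fixed linear functions of its values at $1,\dots,d$. Thus the coefficients of $p_n$ converge, necessarily to those of $h$. This gives both $4\le\deg h\le d-1\le r/\gamma$ and the convergence of the derivatives.

(b) Choose $M>0$ so large that

$$
h(M)>M,\qquad h'(M)>1,\qquad h''(M)>0,\qquad h'''(M)>0.
$$

By part (a), $h_n$ satisfies the same four inequalities for all large $n$. By (2.2), applied at the point $M/n^\gamma$, we then have $h_n'''>0$ on $[M,\infty)$. Integrating from $M$ gives in turn $h_n''>0$, $h_n'>1$ and $h_n(x)>x$ on that interval. ∎

*Proof of Theorem 3.1.* Apply Lemma 5.1 with $r=\alpha/\alpha_0$, $\gamma=\theta\alpha$ and $h=g$. For large $n$, the number $x_n=n^{\gamma}m(\beta_n,K_n)$ is a positive global minimum point of $h_n$. Since $h_n(x_n)\le h_n(0)=0$, part (b) of the lemma gives $x_n<M$. By part (a), every limit point of $(x_n)$ minimizes $g$, and so equals $\bar x$ or $0$.

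Suppose that $x_n\to0$ along a subsequence. Then $0$ and $\pm\bar x$ all minimize $g$, with minimum value $g(0)=0$, so all three are multiple zeros. As $\deg g\le6$, each is exactly a double zero, and $g''(0)\neq0$. On the other hand, $h_n'(0)=h_n'(x_n)=0$, so $h_n''$ vanishes somewhere in $(0,x_n)$. Part (a) then gives $g''(0)=0$, a contradiction. Hence $x_n\to\bar x$. ∎

## 6. Proof of Theorem 4.1(a)

The Hubbard–Stratonovich transformation replaces the finite-size magnetization by the mean of an explicit density.

**Lemma 6.1.** *Let $0<\gamma<1/2$, and let $Y_n$ have density on $[0,\infty)$ proportional to $\exp[-nG_n(x/n^\gamma)]$. Then*
$$
n^\gamma E_n\{|S_n/n|\}-E\{Y_n\}\to0.
$$

*Proof.* Let $X_n=S_n/n+W_n$, where $W_n$ is an independent normal variable with mean 0 and variance $(2\beta_nK_nn)^{-1}$. In the joint density of $(\omega,X_n)$ the terms in $S_n^2$ cancel, leaving a constant multiple of

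$$
e^{-n\beta_nK_nx^2}\prod_{j=1}^n e^{-\beta_n\omega_j^2+2\beta_nK_nx\omega_j}.
$$

Summing over $\omega$ shows that $X_n$ has density proportional to $e^{-nG_n(x)}$. Since $G_n$ is even, $n^\gamma|X_n|$ has the law of $Y_n$. The difference in the lemma therefore has absolute value at most

$$
n^\gamma E\{|W_n|\}\le(2\beta_nK_n)^{-1/2}\,n^{\gamma-1/2}\to0.\qquad∎
$$

*Proof of Theorem 4.1(a).* Apply Lemma 5.1 with $r=\alpha/\alpha_0<1$, $\gamma=\theta\alpha$ and $h=g$, enlarging $M$ if necessary so that $M>\bar x$. Since $\gamma\le r/4<1/2$, Lemma 6.1 reduces our task to showing that $E\{Y_n\}\to\bar x$. The density of $Y_n$ is proportional to $e^{-\lambda_nh_n}$, where $\lambda_n=n^{1-r}\ge1$ and $\lambda_n\to\infty$.

Fix $\delta\in(0,\bar x)$ and let $F=\{x\ge0:|x-\bar x|\ge\delta\}$. By (H3′), and because $0\in F$, we can choose $c$ with

$$
g(\bar x)<c<\min_Fg\le g(0)=0.
$$

For large $n$, Lemma 5.1 gives $h_n-c\ge0$ on $F\cap[0,M]$ and $h_n(x)-c\ge x$ on $[M,\infty)$. Thus

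$$
\int_F|x-\bar x|\,e^{-\lambda_n(h_n(x)-c)}\,dx\le M^2+\int_0^\infty xe^{-x}\,dx=M^2+1.
$$

On the nonempty open set $\{x>0:g(x)<c\}$, the function $e^{-\lambda_n(h_n-c)}$ tends to $\infty$ pointwise. By Fatou's lemma,

$$
D_n=\int_0^\infty e^{-\lambda_n(h_n(x)-c)}\,dx\to\infty.
$$

Since $Y_n$ has density $e^{-\lambda_n(h_n-c)}/D_n$, it follows that

$$
E\{|Y_n-\bar x|\}\le\delta+\frac{M^2+1}{D_n}\to\delta .
$$

Letting $\delta\to0$ completes the proof. ∎

## 7. Proof of Theorems 4.2(a) and 4.3(a)

Apply Lemma 5.1 with $r=1$ and $\gamma=\theta\alpha_0$. The limit $h$ is $\tilde g$ when $\alpha>\alpha_0$, by (H4), and is $g$ when $\alpha=\alpha_0$, by (H2).

Part (a) of the lemma on $[0,M]$ and part (b) on $[M,\infty)$ give a constant $C$ such that $e^{-h_n(x)}\le Ce^{-x}$ for all $x\ge0$ and all large $n$. Since $\gamma\le1/4$, Lemma 6.1 and dominated convergence yield

$$
n^{\theta\alpha_0}E_n\{|S_n/n|\}
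=\frac{\int_0^\infty xe^{-h_n(x)}\,dx}{\int_0^\infty e^{-h_n(x)}\,dx}+o(1)
\ \longrightarrow\
\frac{\int_0^\infty xe^{-h(x)}\,dx}{\int_0^\infty e^{-h(x)}\,dx}.
$$

Because $h$ is even, the limit is $\bar y$ when $\alpha>\alpha_0$ and $\bar z$ when $\alpha=\alpha_0$. ∎
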